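\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\uTr}{\underline{\operatorname{Tr}}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\begin{center}
{\LARGE Rigorous second-order asymptotics of the exact exchange energy and non-existence of its gradient expansion}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent
{\bf Abstract.} We compute the first correction to the local density approximation of the exact Kohn-Sham exchange energy, for slowly varying periodic densities of arbitrary amplitude which depend on one Cartesian coordinate. The correction is of second order in the wave number, as expected. However, it is not the mean of any local expression in the density and its derivatives: it involves the classical trajectories at the Fermi energy for all times. Thus the exchange energy has no gradient expansion.

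The effective gradient coefficient tends to the accepted value $10/81$ for small amplitudes, and to $9/81$ for densities with a deep minimum. The density constraint is handled by the re-instatement method of Cotar, Friesecke and Kl\"uppelberg \cite{CFK17}.

\section{Introduction}

Most density functionals in practical use correct the local density approximation by terms involving the gradient of the density. For the exchange energy, the model for these terms is a second-order gradient expansion proposed in 1969 \cite{HVO69}. Its coefficient is built as an exact constraint into functionals such as PBEsol and SCAN \cite{Pe08,SRP15}. Whether the expansion exists has long been debated, and this question is the title of the recent paper \cite{Pe26}.

We show that the answer is no, and we identify the term which takes the place of the gradient term. We begin with the definitions.

Let $n:\R\to(0,\infty)$ be smooth and $\ell$-periodic, and consider the slowly varying densities
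\[
 \rho_h(x)=n(hx_1),\qquad x\in\R^3,\quad h\to0 .
\]
A {\it state} is a locally trace class operator $0\le\gamma\le1$ on $L^2(\R^3;\C^2)$ which commutes with the translations by $(\ell/h)\Z^3$. We write $\gamma\mapsto\rho$ if its density is $\rho$. Denoting the mean of a periodic function by $\la\cdot\ra$ and the trace per unit volume by $\uTr$, we set
\[
 T[\gamma]=\uTr(-\Delta\gamma),\qquad X[\gamma]=\frac12\Big\la\int_{\R^3}\frac{|\gamma(x,y)|^2}{|x-y|}\,dy\Big\ra ,
\]
where $|\gamma(x,y)|$ is the Hilbert-Schmidt norm of a $2\times2$ spin matrix. The Kohn-Sham state is defined by the constrained search
\be\label{VP}
 \mbox{Minimize }T[\gamma]\mbox{ over all states with }\gamma\mapsto\rho_h ,
\ee
and the exact exchange energy per unit volume is $E_x[\rho_h]=-X[\gamma]$ for a minimizer $\gamma$. Our results hold for every minimizer, and in fact for every admissible $\gamma$ whose kinetic energy is within $h^{13}$ of the infimum. We do not assume that a Kohn-Sham potential exists.

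Let $k=(3\pi^2n)^{1/3}$ be the local Fermi momentum. The gradient expansion asserts that Dirac's energy density $-k^4/4\pi^3$ is corrected by a factor $1+\mu s^2$, where $s=|\nabla\rho|/(2k\rho)$ and $\mu$ is a universal constant. For the densities $\rho_h$ this means
\be\label{GEA}
 E_x[\rho_h]=-\frac{\la k^4\ra}{4\pi^3}-h^2\,\frac{9\mu}{16\pi^3}\la k'^2\ra+o(h^2).
\ee

The true second-order term involves the classical Hamiltonian $p(x,\xi)=|\xi|^2-k(x_1)^2$. Let $x_t$ be the solution of
\[
 \dot x=2\xi,\qquad\dot\xi=\nabla k^2
\]
which starts at $x$ with momentum $k(x_1)\omega$, $\omega\in S^2$. Let $\E$ denote the average over $x$ in a period cell and over $\omega\in S^2$, and define
\be\label{S}
 S(t)=\E\Big[\frac{2k(x_1)\,t}{|x_t-x|}\Big]-1\qquad(t>0).
\ee
This function compares the distance $2kt$ covered in free flight with the distance actually covered. It is bounded, and it is $O(t^4)$ as $t\to0$ (Lemma \ref{L:cl}). Our main results are the following.
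\\[3mm]
{\bf Theorem A} (Expansion) {\it For every smooth, positive, periodic $n$,
\[
 E_x[\rho_h]=-\frac{\la k^4\ra}{4\pi^3}-h^2B[n]+o(h^2)\qquad(h\to0),
\]
where}
\be\label{B}
 B[n]=\frac{\la k'^2\ra}{18\pi^3}+\frac1{8\pi^3}\int_0^\infty S(t)\,\frac{dt}{t^3}.
\ee
\\
Thus for nonconstant $n$, equation \eqref{GEA} holds with the density-dependent coefficient
\be\label{mu}
 \mu[n]=\frac8{81}+\frac{2}{9\la k'^2\ra}\int_0^\infty S(t)\,\frac{dt}{t^3}.
\ee
\\
{\bf Theorem B} (No gradient expansion) {\it \\
(i) If $\bar n>0$ and $w$ is smooth, periodic and nonconstant, then $\mu[\bar n(1+aw)]\to10/81$ as $a\to0$. \\
(ii) There are smooth, positive, $1$-periodic densities $n_\eps$ with $\mu[n_\eps]\to9/81$ as $\eps\to0$. \\
(iii) Let $W\in C_c^\infty(\R)$ with $-\frac13\le\min W<0$. For large $\ell$ define $n_\ell$ by $k^2=1+\sum_{j\in\Z}W(\cdot-j\ell)$. Then there are constants $B_\infty\in\R$ and $\kappa>0$ such that
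\[
 \ell\,B[n_\ell]=B_\infty-\frac\kappa\ell+o\Big(\frac1\ell\Big)\qquad(\ell\to\infty).
\]
In particular \eqref{GEA} is false for every constant $\mu$, and $B[n]$ is not of the form $\la F(n,n',..,n^{(m)})\ra$ for any $m$ and any function $F$.}
\\[3mm]
The last assertion follows from (iii), because $\ell\la F(n_\ell,..,n_\ell^{(m)})\ra$ is an affine function of $\ell$ for large $\ell$. Physically, (iii) says that disjoint ripples in the density interact through exchange at the same order $h^2$ as the gradient term, however small their amplitude.

Sham \cite{Sh71} obtained $\mu=7/81$ by screening the Coulomb potential and removing the screening at the end; see also \cite{GD81}. Linear response without screening gives $10/81$ \cite{AK85,EV90}. The discrepancy was traced to the order of limits in \cite{KL88}, and the coefficient was re-examined in \cite{BRM26}. These derivations of $10/81$ are perturbative in the amplitude. The value is supported numerically \cite{SSB96}, and it is regarded as valid for large amplitudes as well \cite{Pe26}. On the other hand, there is evidence that the exchange energy {\it density} has no regular expansion \cite{AM02}, and that $10/81$ does not describe the singular densities of heavy atoms \cite{ARCB22}.

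Rigorous work on exchange concerns Dirac's leading term \cite{Ba93,GS94} and the surface correction for a free gas in a box \cite{CF24}. For the kinetic energy, a gradient expansion has recently been proved for slowly varying periodic perturbations of a constant density \cite{GE26}. We know of no earlier determination, rigorous or formal, of the second-order exchange term at finite amplitude.

The proof of Theorem A faces two difficulties. First, the minimizer of \eqref{VP} is known only implicitly, while the states which can be analyzed, Fermi projectors of smooth potentials, have slightly wrong densities. Here we use the idea of \cite{CFK17}: shrink the trial state so that the missing density is strictly positive, and represent this excess by a second state. This turns an approximate Kohn-Sham potential into an estimate on the exact minimizer. Second, the exchange hole decays only like the inverse fourth power of the distance. Distances comparable to the period $\ell/h$ therefore contribute at order $h^2$, and all scales between $1$ and $1/h$ have to be controlled to this precision.

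Formula \eqref{B} is proved here only for densities depending on one coordinate. This suffices to disprove the gradient expansion, but we do not obtain the second-order term for general densities. Nor do we treat correlation, so the conjectured gradient expansion of the total energy \cite{LLS20} is not decided.

Sections \ref{sec:I}--\ref{sec:III} contain the proof of Theorem A, and Section \ref{sec:counter} that of Theorem B. The appendix supplies a one-dimensional WKB formula.

\section{Proof of the expansion theorem, I: Re-instating the density}\label{sec:I}

From now on we measure lengths in units of $1/h$. States are then $\ell\Z^3$-periodic, the constraint reads $\rho_\gamma=n$, and
\[
 \rho_\gamma(x)=h^3\operatorname{tr}_{\C^2}\gamma(x,x),\qquad T[\gamma]=h^3\,\uTr(-h^2\Delta\gamma),\qquad X[\gamma]=\frac{h^4}2\Big\la\int\frac{|\gamma(x,y)|^2}{|x-y|}\,dy\Big\ra .
\]
{\bf Notation.} Fix positive constants $u_0,C_0,C_1,\dots$, and let $\calU$ be the set of smooth functions $U=U(x_1)$ with $U\ge u_0$ and $|U^{(j)}|\le C_j$. All estimates below are uniform in $U\in\calU$, for small $h$. Periodicity of $U$ is assumed only where means are taken. On scalar functions we set
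\[
 H=-h^2\Delta-U,\qquad L=-h^2\partial_1^2-U,\qquad P=1_{(-\infty,0)}(H),
\]
where $L$ acts on $L^2(\R)$. The state associated with $P$ is $\gamma_U=P\otimes1_{\C^2}$.

Fourier transformation in $x_\perp=(x_2,x_3)$ gives
\be\label{fibre}
 G(H)(x,y)=(2\pi h)^{-2}\int_{\R^2}e^{i\eta\cdot(x_\perp-y_\perp)/h}\,G(L+|\eta|^2)(x_1,y_1)\,d\eta ,
\ee
and the one-dimensional Sobolev inequality gives
\be\label{1d}
 1_{(-\infty,\lambda]}(L)(x_1,x_1)\le Ch^{-1}(1+|\lambda|)^{1/2}.
\ee
By \eqref{fibre}, $G(H)(x,x)=(4\pi h^2)^{-1}\int G(\lambda)\,1_{(-\infty,\lambda]}(L)(x_1,x_1)\,d\lambda$. Hence, by the Cauchy-Schwarz inequality,
\be\label{dos}
 h^3|G(H)(x,y)|\le C\int_{-\sup U}^\infty|G(\lambda)|\,(1+|\lambda|)^{1/2}\,d\lambda .
\ee

\begin{proposition}\label{P:re} (Comparison with an approximate Kohn-Sham state) Let $\eps=h^{13}$. Suppose that $U\in\calU$ is $\ell$-periodic and $\|\rho_{\gamma_U}-n\|_{C^1}\le\eps$. If $\gamma\mapsto n$ and $T[\gamma]$ is within $\eps$ of the infimum in \eqref{VP}, then
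\[
 |X[\gamma]-X[\gamma_U]|\le C\eps^{1/6}=o(h^2).
\]
\end{proposition}

\noindent
{\bf Proof} {\bf Step 1: Excess density.} Let $\rho=\rho_{\gamma_U}$ and $\beta=4\eps/\min n$, so that $\beta\rho\ge2\eps$ for small $h$. The state $(1-\beta)\gamma_U$ leaves the excess density
\[
 \rho'=n-(1-\beta)\rho=\beta\rho+(n-\rho),\qquad\eps\le\rho'\le\tfrac32\beta\rho,\qquad|\nabla\rho'|\le C\eps .
\]
As with the strong positivization in \cite{CFK17}, the lower bound on $\rho'$ makes its square root regular: $|\nabla\sqrt{\rho'}|^2\le C\eps$.

To represent $\rho'$ we use a trial state from \cite{LLS18}. Let $\gamma'$ be the free Fermi sea of constant density $n'=2\max n$, and put
\[
 \tilde\gamma=(1-\beta)\gamma_U+\sqrt{\rho'/n'}\;\gamma'\sqrt{\rho'/n'} .
\]
Since $\rho'/n'\le\beta$, we have $0\le\tilde\gamma\le1$. Moreover $\tilde\gamma\mapsto n$ exactly, and
\[
 T[\tilde\gamma]=(1-\beta)T[\gamma_U]+\frac{\la\rho'\ra}{n'}T[\gamma']+h^2\la|\nabla\sqrt{\rho'}|^2\ra\le T[\gamma_U]+C\eps .
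\]
Consequently $T[\gamma]\le T[\gamma_U]+C\eps$.
\\[2mm]
{\bf Step 2: Distance of the states.} Let $Q=\gamma-\gamma_U$. By Step 1,
\[
 h^3\,\uTr(HQ)=T[\gamma]-T[\gamma_U]-\la U(n-\rho)\ra\le C\eps .
\]
From $\gamma^2\le\gamma$ we get the well known inequality $Q^2\le(1-P)\gamma(1-P)+P(1-\gamma)P$, and therefore $\uTr(|H|^{1/2}Q^2|H|^{1/2})\le\uTr(HQ)$. On the spectral subspace $|H|\le\sqrt\eps$ we use instead $Q^2\le1$ and \eqref{dos}. Together these bounds give $h^3\,\uTr Q^2\le C\eps^{1/2}$.
\\[2mm]
{\bf Step 3: Exchange.} Both states have bounded densities, so $h^3|Q(x,y)|\le C$. Splitting the integral at $|x-y|=rh$ yields
\[
 X[Q]\le Cr^2+r^{-1}h^3\,\uTr Q^2 .
\]
With $r=\eps^{1/6}$ we obtain $X[Q]\le C\eps^{1/3}$. The same splitting shows $X[\gamma_U]\le C$. The assertion follows because $X^{1/2}$ is a norm. \hfill$\Box$

\section{Proof of the expansion theorem, II: The Fermi projector}\label{sec:II}

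In this section and the next we write $k=\sqrt U$ and $p=|\xi|^2-U$ for a general $U\in\calU$, and we define $S$ by \eqref{S} with this $k$.

\subsection{Semiclassical tools}
We use three standard results; see \cite[Chapters 7--12]{DS99} and \cite{Ro87}.
\begin{itemize}
\item[(F)] {\it Functional calculus.} Let $G$ be smooth and supported in a fixed bounded interval. For every $N$ there is an $m$ such that the Weyl symbol of $G(H)$ equals
\[
 \sum_{j<N}h^{2j}G_j+O\big(h^{2N}\|G\|_{C^m}(1+|\xi|)^{-4}\big).
\]
Each $G_j$ is a finite sum of derivatives $G^{(l)}(p)$ multiplied by polynomials in $\xi$ and the derivatives of $U$. One has $G_0=G(p)$ and the Wigner-Kirkwood formula
\[
 G_1=\tfrac14U''G''(p)-\tfrac1{12}\big(U'^2-2\xi_1^2U''\big)G'''(p).
\]
\item[(E)] {\it Egorov's theorem.} Let $g\in C_c^\infty(\R)$, let $\zeta=\zeta(x)$ be bounded with all derivatives, and let $t$ be bounded. Then $g(H)e^{-itH/h}\zeta\,e^{itH/h}g(H)$ is a pseudodifferential operator. Its symbol has a complete expansion in $h$, with principal term $g(p)^2\zeta(x_{-t})$, and all terms are supported in the support of $g(p)$ intersected with the transported support of $\zeta$. In particular, up to $O(h^\infty)$, $e^{-itH/h}g(H)$ propagates no faster than the classical flow on $\operatorname{supp}g(p)$.
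\item[(T)] {\it Trace formula.} Suppose that $dp\neq0$ on $\{p=0\}$ and that this surface carries no periodic orbit. Let the symbol of $A$ have a complete expansion with terms $a_j$ supported in a fixed compact set, and let $\hat\varphi\in C_c^\infty(\R)$. Then $h^2\Tr(A\varphi(H/h))$ has a complete expansion in powers of $h$, with leading term $(2\pi)^{-3}\int\varphi\cdot\int a_0\,\delta(p)\,dx\,d\xi$.
\end{itemize}
The remainders are controlled by finitely many derivatives of the data. The coefficients arise from the data and the flow by differentiation and by integration over compact sets, so they depend smoothly on parameters.

\subsection{Electrons at the Fermi energy do not return}

\begin{lemma}\label{L:cl} On the surface $p=0$, the distance $d_t=|x_{t/2}-x_{-t/2}|$ satisfies $c_0t\le d_t\le c_1t$ for all $t>0$, where $c_0,c_1>0$ depend only on $u_0$ and $C_0$. As $t\to0$,
\be\label{dt}
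 d_t=2kt\big(1+bt^2+O(t^4)\big),\qquad b=\tfrac1{12}\,\omega_1^2U'' ,
\ee
where $k$, $\omega$, $U''$ are evaluated at time $0$. For periodic $U$ we have $S(t)=\E[2kt/d_t]-1$ and $|S(t)|\le C\min\{t^4,1\}$.
\end{lemma}

\noindent
{\bf Proof} The transversal momentum $\eta=\xi_\perp$ is conserved. If $|\eta|^2\ge u_0/2$, the transversal motion gives the lower bound. Otherwise $\xi_1^2\ge u_0/2$ at all times, and the motion in $x_1$ gives it. The upper bound is clear. Next, $d_t/2t$ is the length of the mean momentum over $[-t/2,t/2]$. This mean is even in $t$, and its first component is $\xi_1+t^2U''\xi_1/12+O(t^4)$, which proves \eqref{dt}. The flow preserves the measure $\delta(p)\,dx\,d\xi=\frac k2\,dx\,d\omega$, so in \eqref{S} we may shift the time interval. Finally, $\E\,b=\la U''\ra/36=0$. \hfill$\Box$
\\[2mm]
We need a quantum version of the lower bound for times far beyond the range of (E). Below we decrease $c_0$ and increase $c_1$ when necessary. Fix $g\in C_c^\infty(-u_0/8,u_0/8)$ with $g=1$ near $0$.

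\begin{lemma}\label{L:esc} For every $M$, if $0<|t|\le h^{-M}$ and $|x-y|\le c_0|t|$, then
\[
 h^3\big|\big(e^{-itH/h}g(H)\big)(x,y)\big|\le C_M\big((h/|t|)^M+h^M\big).
\]
\end{lemma}

\noindent
{\bf Proof} By \eqref{dos} we may assume $|t|\ge h$. Split the integral \eqref{fibre} smoothly into the regions $|\eta|^2\ge u_0/8$ and $|\eta|^2\le u_0/4$.

In the first region, fix a spectral value $E$ of $L$ and integrate over $\eta$. The amplitude is $g(E+|\eta|^2)$ times the cutoff. The phase $\eta\cdot(x_\perp-y_\perp)-t|\eta|^2$ has a gradient of size at least $c|t|$ if $c_0$ is small. Integration by parts gives $O((h/|t|)^M)$ uniformly in $E$, and \eqref{1d} yields the claimed bound.

In the second region, the function $G(E)=e^{-itE/h}g(E+|\eta|^2)$ is supported in $|E|\le u_0/2$, that is, above the potential barrier. By Lemma \ref{L:wkb}, $hG(L)(x_1,y_1)$ equals, up to $O(h^M)$, a sum of two integrals over $E$ with smooth amplitudes and with the phases $-tE\pm\int_{y_1}^{x_1}\phi(s,E)\,ds$. If $c_0$ is small, the $E$-derivatives of these phases have modulus at least $|t|/2$, and their higher derivatives are $O(|t|)$. Integration by parts completes the proof. \hfill$\Box$
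\\[2mm]
Let $\theta\in C_c^\infty(-2,2)$ be real and even, with $\theta=1$ on $[-1,1]$. Put
\[
 f(\lambda)=\frac12+\frac1{2\pi i}\,\mathrm{p.v.}\!\int\theta(t)e^{-it\lambda}\frac{dt}t,\qquad P_\tau=f(H/\tau).
\]
The function $f$ is the convolution of $1_{(-\infty,0)}$ with a Schwartz function of integral one whose higher moments vanish. The operator $P_\tau$ involves $e^{-itH/h}$ only for $|t|\le2h/\tau$.

\begin{lemma}\label{L:tr} (i) If $0<\tau\le1$ and $|x-y|\le c_0h/\tau$, then $h^3|(P-P_\tau)(x,y)|\le C_M(\tau^M+h^M)$ for every $M$. \\
(ii) For fixed $s>0$, the kernel of $P_{h/s}$ is $O(h^\infty)$ on $|x-y|\ge3c_1s$, both pointwise and in $L^2(dy)$.
\end{lemma}

\noindent
{\bf Proof} (i) Let $\tau'=\min\{\tau,h^M\}$. By \eqref{dos}, $P-P_{\tau'}$ contributes $O(h^M)$, and $(1-g(H))(P_{\tau'}-P_\tau)$ contributes $O(\tau^M)$. What remains is
\[
 \frac1{2\pi i}\int\big(\theta(t\tau'/h)-\theta(t\tau/h)\big)\,e^{-itH/h}g(H)\,\frac{dt}t .
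\]
The integrand vanishes unless $h/\tau\le|t|\le2h^{1-M}$, so Lemma \ref{L:esc} applies with $M+1$ in place of $M$.

(ii) By \eqref{dos} we may multiply by $\tilde g(H)$, where $\tilde g\in C_c^\infty(\R)$ equals $1$ on $[-C_0-1,1]$. Now use the finite propagation speed in (E). It also applies to the $t$-derivative, which takes care of the principal value. \hfill$\Box$

\subsection{Short distances and the approximate Kohn-Sham potential}
The kernel of the free Fermi sea is
\[
 \Phi(u,z)=(2\pi)^{-3}\int_{|\xi|^2<u}e^{i\xi\cdot z}\,d\xi .
\]
For $u=k^2$ and $y=k|z|$, with subscripts denoting derivatives,
\be\label{Phi}
 \Phi=\frac{k^3(\sin y-y\cos y)}{2\pi^2y^3},\quad\Phi_u=\frac{k\sin y}{4\pi^2y},\quad\Phi_{uu}=\frac{\cos y}{8\pi^2k},\quad\Phi_{uuu}=-\frac{y\sin y+\cos y}{16\pi^2k^3}.
\ee

\begin{lemma}\label{L:in} For every $N$ and all sufficiently small $\delta>0$,
\[
 h^3P\big(x+\tfrac{hz}2,x-\tfrac{hz}2\big)=\sum_{j<N}h^{2j}\Gamma_j(x,z)+O(h^{2N-1})\qquad\mbox{for }|z|\le2h^{-\delta}.
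\]
Each $\Gamma_j$ is a finite sum of derivatives of $\Phi$ at $(U(x_1),z)$ multiplied by polynomials in the derivatives of $U$. In particular $\Gamma_0=\Phi$ and
\be\label{G1}
 \Gamma_1=\tfrac14U''\Phi_{uu}+\tfrac1{12}U'^2\Phi_{uuu}+\tfrac16U''\partial_{z_1}^2\Phi_{uuu}.
\ee
\end{lemma}

\noindent
{\bf Proof} Let $\tau=h^{2\delta}$. By Lemma \ref{L:tr} (i) and \eqref{dos}, we may replace $P$ by $G(H)$ with $G=\tilde g\,f(\cdot/\tau)$, at a cost of $O(h^\infty)$. Since $\|G\|_{C^m}\le C\tau^{-m}$, the remainder in (F) contributes $O(h^{2N-1})$ when $2m\delta\le1$.

Under Fourier transformation in $\xi$, a term $\xi^\alpha G^{(l)}(p)$ becomes, up to $O(h^\infty)$, the function $(-i\partial_z)^\alpha(-\partial_u)^l\Phi$ mollified in $u$ on the scale $\tau$. Near $u=U(x_1)\ge u_0$ the function $\Phi$ is smooth, and each $u$-derivative costs at most a factor $1+|z|$. The moments of the mollifier vanish and $\tau(1+|z|)\le3h^\delta$, so the mollification changes the result by $O(h^\infty)$. Formula \eqref{G1} follows from the expression for $G_1$. \hfill$\Box$

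\begin{corollary}\label{C:KS} Let $U_0=(3\pi^2n)^{2/3}$. There are smooth $\ell$-periodic functions $U_1,..,U_{14}$ such that $U_h=\sum_{j=0}^{14}h^{2j}U_j$ satisfies $\|\rho_{\gamma_{U_h}}-n\|_{C^1}\le h^{13}$ for small $h$. Moreover
\be\label{U1}
 U_1=-\frac{U_0''}{12U_0}+\frac{U_0'^2}{48U_0^2}.
\ee
\end{corollary}

\noindent
{\bf Proof} Apply Lemma \ref{L:in} with $z=0$ and $N=15$. We have $2\Phi(U_0,0)=n$. At order $h^{2j}$, the function $U_j$ enters only through the term $\Phi_u(U_0,0)U_j$, and $\Phi_u(U_0,0)>0$. So we can choose the $U_j$ recursively to achieve $\rho_{\gamma_{U_h}}-n=O(h^{29})$. Equation \eqref{U1} follows from $\Gamma_1(x,0)=\frac16U''\Phi_{uu}+\frac1{12}U'^2\Phi_{uuu}$ and \eqref{Phi}.

By elliptic regularity, $(h\partial)^\alpha P$ maps $L^2$ to $L^\infty$ with norm $O(h^{-3/2})$. Hence the second derivative of the density is $O(h^{-2})$. Interpolation shows that the first derivative of the error is $O(h^{27/2})$. \hfill$\Box$

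\subsection{Long distances}
The leading term in the next lemma is of the type familiar from second-order Szeg\H o theorems and from the variance of linear statistics of free fermions; compare \cite{LRS98,DL25}. We need the complete expansion.

\begin{lemma}\label{L:out} Let $F\in C_c^\infty(\R^6)$ be supported in $1\le|x-y|\le2$. For every $M$,
\[
 h^2\iint|P(x,y)|^2F(x,y)\,dx\,dy=\sum_{j<M}h^jJ_j[U]+O(h^M).
\]
The $J_j[U]$ depend smoothly on parameters in $U$, and
\be\label{J0}
 J_0[U]=(2\pi)^{-4}\int_\R\frac{dt}{t^2}\int F(x_{-t/2},x_{t/2})\,\delta(p)\,dx\,d\xi .
\ee
\end{lemma}

\noindent
{\bf Proof} Let $t_1=1/(3c_1)$ and $t_2=2/c_0$. On the support of $F$, Lemma \ref{L:tr} and \eqref{dos} allow us to replace $P$, up to $O(h^\infty)$, by
\[
 K=g(H)\varphi(H/h),\qquad\varphi(\lambda)=\int\vartheta(t)e^{-it\lambda}dt,\qquad\vartheta(t)=\frac{\theta(t/t_2)-\theta(t/t_1)}{2\pi it}.
\]
By Fourier decomposition, $F$ is a superposition of products $\zeta_1(x)\zeta_2(y)$ of plane waves times a fixed cutoff, with rapidly decreasing coefficients. For such a product the integral equals
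\[
 \Tr(\zeta_1K\zeta_2K)=\int\Tr\Big(\zeta_1\,g(H)e^{-itH/h}\zeta_2\,e^{itH/h}g(H)\,\varphi_t(H/h)\Big)dt,
\]
where $\varphi_t(\lambda)=\vartheta(t)e^{-it\lambda}\varphi(\lambda)$. By Lemma \ref{L:cl} there are no periodic orbits, so (E) and (T) give a complete expansion.

For the leading term, note that $\int\varphi_t=2\pi\vartheta(t)\vartheta(-t)$. This equals $1/(2\pi t^2)$ for $2t_1\le|t|\le t_2$, hence at all times at which a trajectory on $p=0$ has covered a distance in $[1,2]$. Reassembling $F$ and using the invariance of $\delta(p)\,dx\,d\xi$ gives \eqref{J0}. \hfill$\Box$

\section{Proof of the expansion theorem, III: Passage to the limit}\label{sec:III}

\begin{proposition}\label{P:X} Uniformly for $\ell$-periodic $U=k^2\in\calU$,
\[
 X[\gamma_U]=\frac{\la U^2\ra}{4\pi^3}+h^2\Big(\frac{\la k'^2\ra}{72\pi^3}+\frac1{8\pi^3}\int_0^\infty S(t)\frac{dt}{t^3}\Big)+o(h^2).
\]
\end{proposition}

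\noindent
{\bf Proof} Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Define
\[
 X_r=h^4\Big\la\int\big|P(x+\tfrac z2,x-\tfrac z2)\big|^2\,\frac{\chi(|z|/r)}{|z|}\,dz\Big\ra,\qquad D_\Lambda(u)=\int\Phi(u,z)^2\,\frac{\chi(|z|/\Lambda)}{|z|}\,dz .
\]
Then $X[\gamma_U]=X_\infty$. By \eqref{Phi}, $D_\infty(u)=u^2/4\pi^3$, which is Dirac's value, and $D_\infty-D_\Lambda=O(\Lambda^{-2})$. Take $\delta<1/4$ as in Lemma \ref{L:in} with $N=2$, put $r_0=h^{1-\delta}$, and fix a large number $R$.
\\[2mm]
{\bf Step 1: Distances below $r_0$.} This step is the computation of \cite{GD81} with a smooth cutoff. With $\Lambda=h^{-\delta}$, Lemma \ref{L:in} gives
\[
 X_{r_0}=\la D_\Lambda(U)\ra+2h^2\Big\la\int\Phi\,\Gamma_1\,\frac{\chi(|z|/\Lambda)}{|z|}\,dz\Big\ra+o(h^2).
\]
As $\Phi$ is radial, we may replace $\partial_{z_1}^2$ in \eqref{G1} by $\frac13\Delta_z$. From $\Delta_z\Phi_u=-u\Phi_u$ we get $\Delta_z\Phi_{uuu}=-u\Phi_{uuu}-2\Phi_{uu}$. Thus $\Gamma_1$ may be replaced by
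\[
 U''\big(\tfrac5{36}\Phi_{uu}-\tfrac1{18}U\Phi_{uuu}\big)+\tfrac1{12}U'^2\Phi_{uuu}.
\]
Writing $s=\sin y$ and $c=\cos y$, we have
\[
 \frac{(s-yc)c}{y^2}=-\frac{s^2}y-\Big(\frac{sc}y\Big)',\qquad\frac{(s-yc)(ys+c)}{y^2}=-sc-\Big(\frac{sc}y\Big)'.
\]
Against the cutoff $\chi(y/k\Lambda)$, the first expression integrates over $(0,\infty)$ to $c_\Lambda-\frac12\log k+o(1)$, with $c_\Lambda$ independent of $k$. The second integrates to $\frac34+o(1)$. By \eqref{Phi},
\begin{align*}
 \int\Phi\,\Phi_{uu}\frac{\chi(|z|/\Lambda)}{|z|}dz&=\frac{c_\Lambda}{4\pi^3}-\frac{\log U}{16\pi^3}+o(1),\\
 \int\Phi\,\Phi_{uuu}\frac{\chi(|z|/\Lambda)}{|z|}dz&=-\frac3{32\pi^3U}+o(1).
\end{align*}
Now use $\la U''\ra=0$ and $-\la U''\log U\ra=\la U'^2/U\ra=4\la k'^2\ra$. Since $8(\frac5{576}-\frac1{128})=\frac1{144}$, we obtain
\be\label{step1}
 X_{r_0}=\la D_{r_0/h}(U)\ra+h^2\frac{\la k'^2\ra}{144\pi^3}+o(h^2).
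\ee
{\bf Step 2: Distances between $r_0$ and $R$.} We magnify each scale to unit size. Let $\sigma(s)=-s\chi'(s)$, let $\psi\in C_c^\infty(\R^3)$ be even with $\int\psi=1$, and set
\[
 F(y,y')=\psi\Big(\frac{y+y'}2\Big)\frac{\sigma(|y-y'|)}{|y-y'|}.
\]
For $|r|\le R$, the potentials $U_{x,r}(y)=U(x_1+ry_1)$ lie in a class of the type $\calU$. Let $P^\eps_{x,r}$ be their Fermi projectors with $\eps$ in place of $h$, and define
\[
 I(r,\eps)=\eps^4\Big\la\iint|P^\eps_{x,r}(y,y')|^2F(y,y')\,dy\,dy'\Big\ra .
\]
By scaling and by the translation invariance of the mean,
\[
 r\partial_rX_r=I(r,h/r),\qquad\Lambda\partial_\Lambda\la D_\Lambda(U)\ra=I(0,1/\Lambda).
\]
Lemma \ref{L:out} gives $I(r,\eps)=\sum_{j<M}\eps^{j+2}J_j(r)+O(\eps^{M+2})$, where $J_j(r)=\la J_j[U_{x,r}]\ra$ is smooth on $[-R,R]$. The reflection $(y,y')\mapsto(-y,-y')$ shows that $I$, and hence each $J_j$, is even in $r$. Therefore
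\[
 I(r,\eps)-I(0,\eps)=\eps^2\big(J_0(r)-J_0(0)\big)+O(\eps^3r^2)+O(\eps^M).
\]
We put $\eps=h/r\le h^\delta$, choose $M>2/\delta$, and integrate against $dr/r$ over $[r_0,R]$. The errors contribute $O(h^{2+\delta})+O(h^{\delta M})=o(h^2)$. With \eqref{step1} we arrive at
\be\label{step2}
 X_R=\la D_{R/h}(U)\ra+h^2\Big(\frac{\la k'^2\ra}{144\pi^3}+\int_{r_0}^R\big(J_0(r)-J_0(0)\big)\frac{dr}{r^3}\Big)+o(h^2).
\ee
{\bf Step 3: The classical integral.} We undo the magnification in \eqref{J0}. The factor $\psi$ integrates to one when the mean over $x$ is taken, and we find
\[
 J_0(r)=\frac{r^2}{4\pi^3}\int_0^\infty\E\Big[\frac{k\,\sigma(d_t/r)}{d_t}\Big]\frac{dt}{t^2}.
\]
The value $J_0(0)$ is given by the same expression, for any $r>0$, with $2kt$ in place of $d_t$. By Lemma \ref{L:cl}, $J_0$ is bounded on $[0,\infty)$. Extending the integral in \eqref{step2} to infinity therefore changes it by $O(R^{-2})$.

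Since $\int_{r_0}^\infty\sigma(d/r)\,dr/r=1-\chi(d/r_0)$, the extended integral equals $(8\pi^3)^{-1}\int_0^\infty\E[Y_1+Y_2+Y_3]\,t^{-3}dt$, where
\begin{align*}
 Y_1&=\big(1-\chi(2t/r_0)\big)\big(2kt/d_t-1\big),\\
 Y_2&=\big(\chi(2t/r_0)-\chi(2kt/r_0)\big)\big(2kt/d_t-1\big),\\
 Y_3&=\big(\chi(2kt/r_0)-\chi(d_t/r_0)\big)\,2kt/d_t .
\end{align*}
As $r_0\to0$, the contribution of $Y_1$ tends to $\int_0^\infty S(t)t^{-3}dt$. The other two terms are supported where $t$ is comparable to $r_0$, so \eqref{dt} applies to them. By Frullani's formula $\int_0^\infty(\chi(t)-\chi(kt))\,dt/t=\log k$, the contribution of $Y_2$ tends to
\[
 -\E[b\log k]=-\tfrac1{36}\la U''\log k\ra=\tfrac1{18}\la k'^2\ra .
\]
Finally $Y_3=\sigma(2kt/r_0)\,bt^2+O(t^4)$, so its contribution tends to $\E\,b=0$. Altogether,
\be\label{step3}
 \int_{r_0}^R\big(J_0(r)-J_0(0)\big)\frac{dr}{r^3}=\frac{\la k'^2\ra}{144\pi^3}+\frac1{8\pi^3}\int_0^\infty S(t)\frac{dt}{t^3}+O(R^{-2})+o(1).
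\ee
{\bf Step 4: Distances beyond $R$.} By \eqref{dos},
\[
 \int|(P-P_h)(x,y)|^2dy=(P-P_h)^2(x,x)\le Ch^{-2}.
\]
Together with Lemma \ref{L:tr} (ii) for $s=1$, this gives $0\le X_\infty-X_R\le Ch^2/R$ for $R\ge3c_1$. Also $D_\infty-D_{R/h}=O(h^2/R^2)$. The constants here do not depend on $R$. The proposition follows from \eqref{step2} and \eqref{step3} by letting first $h\to0$ and then $R\to\infty$. \hfill$\Box$
\\[2mm]
{\bf Proof of Theorem A} Let $U_h$ be the potential from Corollary \ref{C:KS}, and let $k^2=U_0$ again. By Proposition \ref{P:re}, $E_x[\rho_h]=-X[\gamma_{U_h}]+o(h^2)$. By \eqref{U1},
\be\label{conv}
 \frac{\la U_h^2\ra}{4\pi^3}=\frac{\la k^4\ra}{4\pi^3}+h^2\frac{\la k'^2\ra}{24\pi^3}+O(h^4).
\ee
The coefficient of $h^2$ in Proposition \ref{P:X}, evaluated at $U_h$, converges to its value at $U_0$, by Lemma \ref{L:cl} and dominated convergence. Since $\frac1{72}+\frac1{24}=\frac1{18}$, we obtain \eqref{B}. \hfill$\Box$

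\section{Counterexamples to the gradient expansion}\label{sec:counter}

To prove Theorem B we reduce \eqref{S} to one degree of freedom. In this section $x$ and $\xi$ denote the first components of position and momentum, and $U=k^2$. The flow $\dot x=2\xi$, $\dot\xi=U'$ preserves the measure $dx\,d\xi$ and the quantity $\eta^2=U(x)-\xi^2$. Along a given orbit, put $v(\zeta)=(\eta^2+\zeta^2)^{-1/2}$, so that $v(\xi)=1/k(x)$. Then
\be\label{S1}
 S(t)=\frac12\Big\la\int_{-k(x)}^{k(x)}\big(v(\bar\xi)-v(\xi)\big)\,d\xi\Big\ra ,
\ee
where $\bar\xi$ is the mean of $\xi_s$ over $s\in[0,t]$. By invariance of the measure we may use the interval $[-t/2,t/2]$ instead, and we may replace $v(\xi)$ by the time average of $v(\xi_s)$.
\\[2mm]
{\bf Proof of Theorem B (i)} Multiplying $k$ by a constant only rescales time and leaves $\mu[n]$ unchanged. So we may assume $U=(1+aw)^{2/3}=1+aW+O(a^2)$, where $W=\frac23w$.

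The bound $|\dot\xi|\le C|a|$ and the conservation of $\eta^2$ show that the oscillation of $\xi_s$ on $[0,t]$ is at most $C|a|\min\{t,1/|\xi|\}$, and also at most $C|a|^{1/2}$. We use the time-averaged form of \eqref{S1} and expand $v$ around $\bar\xi$. The linear term drops out, so
\[
 |S(t)|\le Ca^2\int\min\{t,1/|\xi|\}^2\,d\xi\le Ca^2t .
\]
Moreover $S$ is smooth in $(a,t)$, and it is $O(t^4)$ for each $a$. Hence $|S(t)|\le Ca^2t^4$ for $t\le1$. We can therefore pass to the limit in $a^{-2}\int S(t)t^{-3}dt$ by dominated convergence.

For fixed $t$ we have $\xi_s=\xi+a\int_0^sW'(x+2\xi s')\,ds'+O(a^2)$ and $-v''=1-3\xi^2+o(1)$. The quadratic Taylor term contains the variance of $\xi_s$ over $[0,t]$. Evaluating it for $W=\sum_q\hat W_qe^{iqx}$ gives
\[
 a^{-2}S(t)\to\frac{t^2}8\sum_qq^2|\hat W_q|^2\int_0^1(1-3\xi^2)\,\Theta(q\xi t)\,d\xi,\qquad\Theta(y)=\frac1{y^2}\Big(1-\frac{\sin^2y}{y^2}\Big).
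\]
Since $\int_0^1(1-3\xi^2)\,d\xi=0$, we may subtract $\Theta(qt)$ from $\Theta(q\xi t)$. As $\Theta(0)=\frac13$, Frullani's formula yields, for $q\ne0$,
\[
 \int_0^\infty\frac{dt}t\int_0^1(1-3\xi^2)\,\Theta(q\xi t)\,d\xi=\frac13\int_0^1(1-3\xi^2)\log\frac1\xi\,d\xi=\frac29 .
\]
Thus $a^{-2}\int S(t)t^{-3}dt\to\la W'^2\ra/36$, while $a^{-2}\la k'^2\ra\to\la W'^2\ra/4$. By \eqref{mu}, $\mu\to\frac8{81}+\frac2{81}$. \hfill$\Box$
\\[2mm]
{\bf Proof of Theorem B (ii)} Let $V>0$ be smooth, with $V(x)=|x|$ for $|x|\ge1$. For small $\eps$, define $n_\eps$ by a smooth, positive, $1$-periodic $U$ which equals $\eps V(x/\eps)$ on $[-\frac14,\frac14]$ and does not depend on $\eps$ on $[\frac14,\frac34]$. Then
\[
 \la k'^2\ra=\la U'^2/4U\ra=\tfrac12\log(1/\eps)+O(1).
\]
We use \eqref{S1} with the interval $[-t/2,t/2]$. From $v\le1/|\eta|$ and $\int_{-k}^kd\xi/|\eta|=\pi$ we get $|S|\le C$ uniformly in $\eps$.

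Let $t_*$ be so small that no orbit moves by more than $\frac1{16}$ in time $t_*$, and let $t\le t_*$. By \eqref{dt}, the points $x\in[\frac18,\frac78]$ contribute to $S(t)$ the amount
\[
 -\frac{t^2}{36}\int_{1/8}^{7/8}U''+O(t^4)=\frac{t^2}{18}+O(t^4).
\]
For $|x|\le\frac18$ the integrand vanishes unless the orbit segment meets $[-\eps,\eps]$, because $\bar\xi=\xi$ under a constant force. By scaling, these points contribute $\eps\tilde S(t/\sqrt\eps)$. Here $\tilde S$ is defined by \eqref{S1} for the potential $V$, with the mean replaced by the integral over $\R$.

By \eqref{dt}, $\tilde S(s)=-s^2/18+O(s^4)$ for $s\le1$. For $s\ge1$ we have $\tilde S(s)=O(s)$. Indeed, the invariant measure $dx\,d\xi/|\eta|$ gives finite mass to the strip $|x|\le1$ and has finite flux through its boundary. Hence $S(t)=O(t^4/\eps)$ for $t\le\sqrt\eps$, and $S(t)=t^2/18+O(t^4+\sqrt\eps\,t)$ for $\sqrt\eps\le t\le t_*$. It follows that
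\[
 \int_0^\infty S(t)\frac{dt}{t^3}=\frac1{36}\log\frac1\eps+O(1),
\]
and \eqref{mu} gives $\mu[n_\eps]\to\frac8{81}+\frac1{81}$. \hfill$\Box$
\\[2mm]
{\bf Proof of Theorem B (iii)} The quantity $\ell\la k'^2\ra$ does not depend on $\ell$. Let $S_\ell$ be $\ell$ times the function \eqref{S1} for $n_\ell$. Let $S_\infty$ be the corresponding integral over $x\in\R$ for the single ripple $U=1+W$. By Lemma \ref{L:cl}, the integrand is bounded uniformly in $\ell$, and it vanishes for orbit segments which meet no ripple. Hence
\[
 |S_\ell(t)|\le C\ell,\qquad|S_\infty(t)|\le C(1+t),\qquad S_\ell(t)=S_\infty(t)\ \mbox{ for }t\le c\ell .
\]
It therefore suffices to show that
\be\label{diff}
 \ell\int_0^\infty\big(S_\ell(t)-S_\infty(t)\big)\frac{dt}{t^3}=\int_c^\infty\frac{S_\ell(\ell\tau)-S_\infty(\ell\tau)}{\ell}\,\frac{d\tau}{\tau^3}
\ee
has a finite negative limit. By the above bounds, dominated convergence applies to the right hand side.

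Put $a=-\min W$, and measure space and time in units of $\ell$. Consider an orbit which starts outside the ripples with momentum $\xi$. If $\xi^2>a$, it crosses each ripple in a time $O(1/\ell)$, so $\bar\xi\to\xi$ and it does not contribute in the limit. If $\xi^2<a$ and $-\xi^2$ is a regular value of $W$, it is reflected in a time $O(1/\ell)$. By Sard's theorem these two cases cover almost all $\xi$. In the limit we are thus comparing a particle between two mirrors at distance one with a particle facing a single mirror.

Fix $\xi$ with $0<\xi^2<a$, and let $s=2|\xi|\tau$ be the path length. A path with net displacement $ys$, $0\le y\le1$, has the weight
\[
 \Xi(y)=v(\xi y)-v(\xi),\qquad\mbox{where }\eta^2=1-\xi^2 .
\]
This function is positive on $[0,1)$ and vanishes at $1$. It is concave, because $v''(\zeta)$ has the sign of $2\zeta^2-\eta^2$ and $\xi^2\le\frac13$.

For a single mirror, integration over the starting point gives $s\int_0^1\Xi$. For two mirrors, let $s'=\operatorname{dist}(s,2\Z)$ and $y_0=s'/s$. The displacement equals $s'$ for a set of starting points of measure $1-s'$, and it is uniformly distributed on $[0,s']$ for the others. The difference between the two-mirror and the one-mirror integral is therefore
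\[
 (1-s')\,\Xi(y_0)-s\int_{y_0}^1\Xi(y)\,dy .
\]
For $s\le1$ this vanishes. For $s>1$, concavity shows that it is at most
\[
 \Big(1-s'-\frac{s-s'}2\Big)\Xi(y_0)=\frac{2-s-s'}2\,\Xi(y_0),
\]
which is zero for $s\le2$ and negative for $s>2$. Integrating over $\xi$ and $\tau$, we conclude that the limit of \eqref{diff} is negative. \hfill$\Box$
\\[2mm]
{\bf Discussion.} The proof shows where the two coefficients in the literature come from. By \eqref{step1} and \eqref{conv}, the distances which are short compared with the period contribute $(\frac1{144}+\frac1{24})\la k'^2\ra/\pi^3$ to $B[n]$. This is exactly Sham's local term, with $\mu=7/81$. The rest is \eqref{step3}, which comes from distances comparable to the period and is removed by any fixed screening. To second order in the amplitude the trajectories are nearly straight, and \eqref{step3} happens to be proportional to $\la k'^2\ra$. It then supplies the missing $3/81$. At any finite amplitude, some electrons are turned back by the potential, and Theorem B (iii) shows that this destroys locality.

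\appendix
\section{Appendix: The spectral function above the barrier}

The following is a form of the classical WKB approximation. We include the proof because we use it for arbitrary polynomially long times.

\begin{lemma}\label{L:wkb} For every $M$ there is a real function $\phi(s,E)$, defined for $s\in\R$ and $|E|\le u_0/2$ and equal to $\sqrt{E+U(s)}+O(h^2)$ together with all derivatives, with the following property. If $G$ is supported in $|E|\le u_0/2$, $\|G\|_{C^1}\le h^{-M}$, and $x,y\in\R$ satisfy $|x-y|\le h^{-M}$, then
\[
 G(L)(x,y)=\frac1{2\pi h}\int G(E)\,\frac{\cos\big(h^{-1}\int_y^x\phi(s,E)\,ds\big)}{\sqrt{\phi(x,E)\phi(y,E)}}\,dE+O(h^M).
\]
\end{lemma}

\noindent
{\bf Proof} For complex $z$ near $[-u_0/2,u_0/2]$, let $\phi=\sum_{j<N}h^{2j}\phi_j(s,z)$ with $\phi_0=\sqrt{z+U}$. We choose the $\phi_j$ recursively so that
\[
 \mathcal R:=\phi^2-h^2\phi^{1/2}(\phi^{-1/2})''-U-z=O(h^{2N}).
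\]
They are holomorphic in $z$, real for real $z$, and bounded with all derivatives. For $z=E+i\nu$ with small $\nu>0$, it follows that $\operatorname{Im}\phi\ge c\nu$. The kernel
\[
 \mathcal G_0(x,y;z)=\frac i{2h}\,\big(\phi(x,z)\phi(y,z)\big)^{-1/2}\exp\Big(\frac ih\int_{\min\{x,y\}}^{\max\{x,y\}}\phi(s,z)\,ds\Big)
\]
then satisfies
\[
 (L-z)\mathcal G_0(\cdot,y)=\delta_y+\mathcal R\,\mathcal G_0(\cdot,y),\qquad\|\mathcal G_0(\cdot,y)\|_2^2\le C(h\nu)^{-1}.
\]
Let $\mathcal G$ be the kernel of $(L-z)^{-1}$. By \eqref{1d}, $\|\mathcal G(x,\cdot)\|_2^2\le Ch^{-1}\nu^{-2}$. Hence
\[
 |\mathcal G(x,y;z)-\mathcal G_0(x,y;z)|\le Ch^{2N-1}\nu^{-3/2}.
\]
Also $|\mathcal G_0(x,y;z)-\mathcal G_0(x,y;E)|\le C\nu h^{-M-2}$.

Let $G_\nu$ be the convolution of $G$ with the Poisson kernel of width $\nu$. Then
\[
 G_\nu(L)(x,y)=\frac1\pi\int G(E)\operatorname{Im}\mathcal G(x,y;E+i\nu)\,dE .
\]
Moreover $|G-G_\nu|(E)\le C\nu^{1/2}h^{-M}(1+E^2)^{-1}$, so \eqref{1d} gives $|(G-G_\nu)(L)(x,y)|\le C\nu^{1/2}h^{-M-1}$. We take $\nu=h^{4M+2}$ and then $N$ large. All errors are now $O(h^M)$, and $\pi^{-1}\operatorname{Im}\mathcal G_0(x,y;E)$ is the stated spectral density. \hfill$\Box$

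\end{document}
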